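# Explicit dense graphs with nearly smallest clique minors, and the achromatic number of the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every dense graph on $N$ vertices has a clique minor of order $\Omega(N/\sqrt{\log N})$, and random graphs show that this is tight. The best explicit examples, due to Fox, achieve $O(N/\sqrt{\log\log\log N})$. We give explicit examples that achieve $O(N\sqrt{\log\log N/\log N})$. The bound holds even for complete partitions, and it can be achieved by a Cayley graph and its complement simultaneously. For a wide range of densities tending to 1, we give explicit graphs that are asymptotically extremal, including the leading constant. We also prove that the achromatic number of the $d$-cube is $(1+o(1))\sqrt{d2^d}$.

## 1. Introduction

A *complete partition* of a graph $G$ is a vertex partition with an edge between every two parts. The largest possible number of parts is the *pseudoachromatic number* $\psi(G)$. Requiring independent parts gives the *achromatic number* $\chi_a(G)$. The *Hadwiger number* $h(G)$ is the largest order of a clique minor. We have
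$$h(G),\ \chi_a(G)\ \le\ \psi(G)\ \le\ \sqrt{2e(G)}+1 .$$

Logarithms are to base 2. A family of $N$-vertex graphs is *explicit* if adjacency can be decided deterministically in time $(\log N)^{O(1)}$. Explicit sets are defined in the same way.

Taranchuk and Timmons [15] showed that certain polarity graphs have complete partitions that use every edge. They drew attention to two problems going back to Ahlswede, Bezrukov, Blokhuis, Metsch and Moorhouse [1]. The first is to find explicit graphs, preferably regular or Cayley graphs, for which $\psi$ is far below $\sqrt{2e}$. The second is whether the hypercube asymptotically attains $\sqrt{2e}$.

### Previous results

For dense graphs, the first problem strengthens a question of Mader: construct a dense graph with $h(G)=o(N)$. Kostochka [12] and Thomason [16] proved that average degree $d$ forces $h(G)=\Omega(d/\sqrt{\log d})$. Random graphs show that this is tight [5].

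Explicit examples have been hard to find. Thomason [17] showed that Paley graphs and other standard pseudorandom graphs have clique minors of linear order. He asked for a construction in which both $h(G)$ and $h(\overline G)$ are $o(N)$.

Fox [7] answered both questions by blowing up a small graph found by exhaustive search. His argument adapts to $\psi$, so the qualitative form of the first problem should also be credited to him. He left open the problem of reaching the order of magnitude given by random graphs. To my knowledge, his bounds have not been improved.

| Dense $N$-vertex graphs | Bound on $h$ |
|---|---|
| Fox, explicit | $O(N/\sqrt{\log\log\log N})$ |
| Fox, constructed in time $N^{O(1)}$ | $O(N/\sqrt{\log\log N})$ |
| **This paper, explicit** | $O(N\sqrt{\log\log N}/\sqrt{\log N})$ |
| Best possible (random graphs) | $\Theta(N/\sqrt{\log N})$ |

For the hypercube $Q_d$, the best lower bounds recorded in [15] are $\psi(Q_d)\ge(1/\sqrt2-o(1))\sqrt{d2^d}$, from [1], and $\chi_a(Q_d)\ge(1/(4\sqrt2)-o(1))\sqrt{d2^d}$, due to Roichman [14].

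### New results

The first construction is a tensor power of the complement of a polarity graph.

**Theorem 1.** *Let $q$ be a prime power, $1\le D\le q$ and $N=q^{2D}$. Let $G$ have vertex set $\mathbb F_q^D\times\mathbb F_q^D$, with distinct vertices $(a,b)$ and $(a',b')$ adjacent when*
$$b_\nu+b'_\nu\ne a_\nu a'_\nu\qquad\text{for all }\nu=1,\dots,D .$$
*Then $G$ has minimum degree at least $N/4-1$, and $\psi(G)\le 5N/\sqrt D$. In particular, for $D=q$,*
$$h(G)\le\psi(G)\le 8N\sqrt{\frac{\log\log N}{\log N}} .$$

The next theorem gives the same order of magnitude for Thomason's problem and for Cayley graphs. It shows that *any* graph acquires the property after a fixed, explicit, sparse set of pairs is overwritten.

**Theorem 2.** *Let $n$ be large and $N=2^n$. There are explicit disjoint sets $S_0,S_1\subseteq\mathbb F_2^n$, each of size at most $N/n^{12}$, with the following property. Let $G$ be any graph on $\mathbb F_2^n$ in which distinct $x,y$ are adjacent whenever $x+y\in S_1$ and nonadjacent whenever $x+y\in S_0$. Then*
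$$\max\{\psi(G),\psi(\overline G)\}=O\left(N\sqrt{\frac{\log\log N}{\log N}}\right).$$

For example, start with the set $\{x:x_1x_2+x_3x_4+\cdots=1\}$, add $S_1$, and delete $S_0\cup\{0\}$. The resulting Cayley graph is explicit, has degree $(1/2+o(1))N$, and satisfies the bound. For every large $t$ we therefore obtain:

- explicit $K_t$-minor-free regular graphs of degree $\Omega(t\sqrt{\log t/\log\log t})$;
- explicit two-colourings of the edges of a complete graph of order $\Omega(t\sqrt{\log t/\log\log t})$ with no monochromatic $K_t$-minor.

In both cases the optimum is $\Theta(t\sqrt{\log t})$; for the second, see [3].

At constant density a factor $\sqrt{\log\log N}$ remains, so Fox's problem is not completely settled here. At higher densities we close the gap.

**Theorem 3.** *Let $N=2^n$ and $\eta=2^{-\ell}$, where $\ell$ is an integer with $\log n\le\ell=o(n)$.*

*(a) Every $N$-vertex graph of minimum degree at least $(1-\eta)N$ has $h(G)\ge(1-o(1))N\sqrt{\ell/n}$.*

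*(b) For an absolute constant $C$, there is an explicit such graph with*
$$h(G)\le\psi(G)\le(1+o(1))N\sqrt{(\ell+C\log n)/n}.$$

*Thus the construction is optimal up to a constant factor throughout this range. It is asymptotically optimal when $\ell/\log n\to\infty$.*

Part (a) is the standard random-partition argument and is included to certify sharpness. Finally, we settle the hypercube problem.

**Theorem 4.** *Both $\chi_a(Q_d)$ and $\psi(Q_d)$ equal $(1+o(1))\sqrt{d2^d}$.*

## 2. Blocking relations

Let $V$ be a set of size $N$, and let $F\subseteq V\times V$ be symmetric. Call $F$ **$(k,K)$-blocking** if the following holds. Whenever each of $\mathcal A$ and $\mathcal B$ is a family of at least $K$ pairwise disjoint nonempty subsets of $V$ of size at most $k$, there are $X\in\mathcal A$ and $Y\in\mathcal B$ with $X\times Y\subseteq F$.

We list each member of such a family as $X=(x_1,\dots,x_k)$, repeating elements if necessary. By disjointness, **the map $X\mapsto x_i$ is injective for each $i$.**

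**Lemma 5.** *If $F$ is $(k,K)$-blocking and $G$ is a graph on $V$ with no edge in $F$, then $\psi(G)\le N/(k+1)+2K+1$.*

*Proof.* At most $N/(k+1)$ parts of a complete partition have more than $k$ vertices. If there were $2\lceil K\rceil$ other parts, we could divide them into two families of size $\lceil K\rceil$. The blocking property would then give two parts with no edge between them. ∎

**Lemma 6.** *Let $L>0$ and $M\ge1$. Suppose that any $A,B\subseteq V$ with $|A|,|B|\ge L$ have subsets $A',B'$ such that*
$$|A'|\ge|A|/M,\qquad |B'|\ge|B|/M,\qquad A'\times B'\subseteq F .$$
*Then $F$ is $(k,LM^{k^2})$-blocking for every $k\ge1$.*

*Proof.* Given $\mathcal A$ and $\mathcal B$, process the $k^2$ pairs $(i,j)$ in turn. At step $(i,j)$, apply the hypothesis to
$$A=\{x_i:X\in\mathcal A\},\qquad B=\{y_j:Y\in\mathcal B\},$$
where $\mathcal A$ and $\mathcal B$ are the current families. Keep only those $X$ with $x_i\in A'$ and those $Y$ with $y_j\in B'$.

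By injectivity, each step shrinks each family by a factor of at most $M$. So both families always have at least $L$ members, and every step is valid. Any surviving $X$ and $Y$ satisfy $(x_i,y_j)\in F$ for all $i,j$. ∎

This kind of iteration is familiar from work on the strong Erdős–Hajnal property, for example [2]. Our task is to satisfy its hypothesis while keeping the complement of $F$ dense. The guiding example is set disjointness in communication complexity [4], where intersection has short certificates and disjointness does not.

## 3. Proof of Theorem 1

Let $\Omega=\mathbb F_q^2$, and write $(a,b)\sim(a',b')$ if $b+b'=aa'$. We need the standard fact that
$$\text{if } S,T\subseteq\Omega \text{ and no } s\in S,\ t\in T \text{ satisfy } s\sim t, \text{ then } |S||T|\le q^3. \tag{1}$$

To prove it, let $P$ be the symmetric $0/1$ matrix of $\sim$. Its row sums are $q$, and $P^2=qI+J-J'$. Here $J$ is the all-ones matrix, and $J'$ is block diagonal with one all-ones block for each value of $a$. Since $J'$ is positive semidefinite, $P$ has norm at most $\sqrt q$ on vectors orthogonal to $\mathbf 1$. Hence
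$$\left|\mathbf 1_S^{\mathsf T}P\,\mathbf 1_T-|S||T|/q\right|\le\sqrt{q|S||T|},$$
which gives (1).

Identify the vertex set with $V=\Omega^D$. Let $F$ consist of the pairs that are related by $\sim$ in at least one coordinate. No edge of $G$ lies in $F$. Each vertex is unrelated under $F$ to exactly $N(1-1/q)^D\ge N/4$ vertices, possibly including itself. This proves the degree bound.

We verify the hypothesis of Lemma 6 with $L=3q^{3D/2}$ and $M=q^4$. Let $|A|,|B|\ge L$. Let $S_\nu\subseteq\Omega$ be the set of values that occur as the $\nu$th coordinate of at least $|A|/(2q^3)$ members of $A$. Define $T_\nu$ from $B$ in the same way.

At most $Dq^2\cdot|A|/(2q^3)\le|A|/2$ members of $A$ lie outside $\prod_\nu S_\nu$. The same argument applies to $B$. Therefore
$$\prod_{\nu=1}^D|S_\nu||T_\nu|\ \ge\ \frac{|A||B|}{4}\ >\ q^{3D}.$$
By (1), there are $\nu$, $s\in S_\nu$ and $t\in T_\nu$ with $s\sim t$. Let $A'$ consist of the members of $A$ with $\nu$th coordinate $s$, and $B'$ of the members of $B$ with $\nu$th coordinate $t$. Then $A'\times B'\subseteq F$. Both sets are large enough because $2q^3\le M$.

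The bound $\psi(G)\le5N/\sqrt D$ is trivial for $D\le25$. Otherwise put $k=\lfloor\sqrt D/4\rfloor$, so that $LM^{k^2}\le3Nq^{-D/4}$. Lemmas 5 and 6, together with $q\ge D>25$, give
$$\psi(G)\le\frac{4N}{\sqrt D}+6Nq^{-D/4}+1\le\frac{5N}{\sqrt D}.$$
When $D=q$ we have $\log N=2q\log q$, so $q\ge\log N/(2\log\log N)$. This gives the final assertion. ∎

**Remark.** The analysis is tight up to a constant when $q$ is prime and $D\le q/4$. Put $k=\lfloor\sqrt D\rfloor+1$ and $v=(\mathbf 0,\mathbf 1)$. Disjoint sets $\{x+iv:0\le i<k\}$ and $\{y+jkv:0\le j<k\}$ are always joined by an edge. Indeed, $i+jk$ takes $k^2>D$ distinct values in $\mathbb F_q$, and each coordinate forbids one value. Packing $\Omega(N/k)$ disjoint sets of each type and pairing them gives $\psi(G)=\Omega(N/\sqrt D)$.

## 4. Proof of Theorem 2

We need two *disjoint* blocking relations. We build both from linear hash functions, one reading many more bits than the other. We then show that the first remains blocking after the second is removed from it.

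Distances between distributions are total variation distances. Throughout this section $n$ is large, and
$$m=\lceil12\log n\rceil,\qquad k=\left\lfloor\sqrt{n/(500m)}\right\rfloor,\qquad \delta=n^{-4}.$$
In particular $5mk^2\le n/100$.

### The construction

Let $\mathbb K$ be the field of order $2^{2m}$. Fix an $\mathbb F_2$-linear surjection $\pi:\mathbb K\to\mathbb F_2^m$. For a *seed* $s=(\alpha,\beta)\in\mathbb K^2$ and a bit string $u$ of length at most $n$, put
$$f_s(u)=\pi\Big(\alpha\sum_i u_i\beta^{i-1}\Big).$$
A nonzero polynomial of degree less than $n$ has fewer than $n$ roots. So for distinct strings $u,u'$ of equal length and a uniform seed,
$$\Pr_s[f_s(u)=f_s(u')]\le2^{-m}+n2^{-2m}. \tag{2}$$

For $b\le n/5$, define a linear map $E^b_s:\mathbb F_2^n\to\mathbb F_2^{5m}$ as follows. Cut the first $5b$ bits into five blocks of length $b$, and apply $f_s$ to each block. Let
$$T_b=\bigcup\{\ker E^b_s : E^b_s\text{ is surjective}\}.$$

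There are $2^{4m}=n^{O(1)}$ seeds. Hence $T_b$ is explicit, and $|T_b|\le2^{-m}N\le N/n^{12}$. Membership in $T_b$ depends only on the first $5b$ bits. Set
$$b_0=\lfloor n/5\rfloor,\qquad b_1=\lfloor n/50\rfloor,\qquad S_1=T_{b_1},\qquad S_0=T_{b_0}\setminus T_{b_1}.$$

We will show that the relations $x+y\in S_0$ and $x+y\in S_1$ are both $(k,N/n)$-blocking. Lemma 5 then bounds $\psi(G)$ and $\psi(\overline G)$, respectively, by
$$N/(k+1)+2N/n+1=O\big(N\sqrt{(\log n)/n}\big),$$
which proves the theorem.

### Two hashing lemmas

The first is a form of the leftover hash lemma [10].

**Lemma 7.** *Let $U$ be a random bit string of fixed length at most $n$. Let $W$ be a random variable such that*
$$\gamma:=\sum_w\max_u\Pr[U=u,\,W=w]\le2^{-2m}.$$
*Let $s$ be a uniform seed independent of $(U,W)$. Then $(s,W,f_s(U))$ is within $n^{-5}$ of $(s,W,R)$, where $R$ is uniform and independent.*

*Proof.* Let $p_{s,w}$ be the law of $f_s(U)$ given $s$ and $W=w$. Take two conditionally independent copies of $U$ given $W$. They coincide with probability at most $\gamma$. So (2) gives
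$$\mathbb E\|p_{s,W}\|_2^2\le\gamma+2^{-m}+n2^{-2m}.$$
By Cauchy–Schwarz,
$$\big(\mathbb E\|p_{s,W}-\mathrm{unif}\|_1\big)^2\le2^m\,\mathbb E\|p_{s,W}\|_2^2-1\le(n+1)2^{-m}\le n^{-10}.\qquad∎$$

Let $\mathcal A$ and $\mathcal B$ be families as in the definition of blocking, each of size at least $N/n$. Choose $X\in\mathcal A$, $Y\in\mathcal B$ and seeds $\mathbf s=(s_{ij})_{i,j\le k}$ uniformly and independently. For $b\in\{b_0,b_1\}$, define the arrays
$$Z=\big(E^b_{s_{ij}}(x_i)\big)_{i,j},\qquad Z'=\big(E^b_{s_{ij}}(y_j)\big)_{i,j}.$$
The next lemma uses the usual idea of reusing one seed on successive blocks of a source; compare [18].

**Lemma 8.** *Let $W$ be a function of $X$ taking at most $2^w$ values, where*
$$w+n/100+2m+\log n\le b. \tag{3}$$
*Then $(\mathbf s,W,Z)$ is within $\delta$ of $(\mathbf s,W,R)$, where $R$ is an independent uniform array. The same holds for $Y$ and $Z'$.*

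*Proof.* List the $5k^2$ hash values in $Z$ pair by pair, and within each pair $(i,j)$ block by block. We show that each value is, on average, within $n^{-5}$ of uniform given $\mathbf s$, $W$ and the earlier values. Replacing the values by uniform ones, from last to first, then gives total distance at most $5k^2n^{-5}\le\delta$.

Consider $f_s(U)$, where $s=s_{ij}$ and $U$ is the $c$th block of $x_i$. Fix all the other seeds. Let $W^*$ consist of $W$, the hash values from earlier pairs, and the first $c-1$ blocks of $x_i$. Then $(U,W^*)$ is independent of $s$, and $W^*$ takes at most $2^{w+n/100+(c-1)b}$ values.

Prescribing $(U,W^*)$ prescribes $cb$ bits of $x_i$. Since $X\mapsto x_i$ is injective, each value of $(U,W^*)$ has probability at most $2^{n-cb}/|\mathcal A|\le n2^{-cb}$. Thus (3) gives
$$\gamma\le n2^{w+n/100-b}\le2^{-2m},$$
and Lemma 7 applies to $(U,W^*)$. This suffices, because $W$ and all earlier hash values are functions of $(s,W^*)$. The argument for $Y$ is symmetric. ∎

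Condition (3) holds for $b=b_1$ with $w=0$, and for $b=b_0$ with any $w\le n/10$.

### The coupling

Choose $\mathbf s$ and a uniform array $R$, independently of each other and of $X,Y$. Given $(\mathbf s,R)$, make two independent choices:

- $X^*$ is a uniform member of $\mathcal A$ whose array $Z$ equals $R$;
- $Y^*$ is a uniform member of $\mathcal B$ whose array $Z'$ equals $R$.

If there is no eligible member, the outcome is a failure symbol $\bot$.

The same sampling rule, applied to $(\mathbf s,Z)$ in place of $(\mathbf s,R)$, produces the law of $(\mathbf s,Z,X)$. By Lemma 8 with $w=0$,
$$(\mathbf s,R,X^*)\text{ is within }\delta\text{ of }(\mathbf s,Z,X). \tag{4}$$
In particular $\Pr[X^*=\bot]\le\delta$. The same statements hold for $Y^*$.

If some $E^b_{s_{ij}}$ is not surjective, then, given $\mathbf s$, the array $Z$ lies in a proper subspace and is at distance at least $1/2$ from uniform. By Lemma 8, such seeds occur with probability at most $2\delta$. By linearity, it follows that with probability at least $1-4\delta$,
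$$X^*,Y^*\ne\bot\quad\text{and}\quad x_i^*+y_j^*\in T_b\ \text{ for all } i,j. \tag{5}$$
Taking $b=b_1$ proves that the relation $x+y\in S_1$ is blocking.

Now take $b=b_0$ and fix $i,j$. Write $\bar x$ for the first $5b_1\le n/10$ bits of $x$, with value $\bot$ in case of failure. Combine (4) with Lemma 8 for $W=\bar x_i$. This shows that the conditional law of $\bar x_i^*$ given $(\mathbf s,R)$ is, on average, within $2\delta$ of the unconditional law of $\bar x_i$. The same holds for $\bar y_j^*$.

By conditional independence, $(\bar x_i^*,\bar y_j^*)$ is within $4\delta$ of the independent pair $(\bar x_i,\bar y_j)$. These prefixes determine whether the sum lies in $S_1$. Also $\Pr[x_i+y_j\in S_1]\le|S_1|/|\mathcal A|\le n^{-11}$. Hence
$$\Pr[X^*,Y^*\ne\bot\text{ and }x_i^*+y_j^*\in S_1]\le5\delta .$$

Since $4\delta+5k^2\delta<1$, some outcome satisfies (5) and has no sum $x_i^*+y_j^*$ in $S_1$. All $k^2$ sums then lie in $S_0$. So the relation $x+y\in S_0$ is also blocking. ∎

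## 5. Proof of Theorem 3

### Part (a)

Put $k=\lceil\sqrt{n/\ell+1}\,\rceil+1$. Then
$$k=(1+o(1))\sqrt{n/\ell},\qquad k^2\eta=o(1),\qquad \eta^{k(k-1)}\le\eta/N .$$
Choose $r=\lfloor N/k\rfloor$ disjoint $k$-sets uniformly at random. For one of these sets $X$, let $U(X)$ be the set of vertices with no neighbour in $X$. Discard $X$ in any of the following cases.

1. $X$ is not a clique. This has probability at most $k^2\eta$.
2. $|U(X)|>\eta^{k-1}N$. Since $\mathbb E|U(X)|\le\eta^kN$, this has probability at most $\eta$.
3. $|U(X)|\le\eta^{k-1}N$, and another chosen set lies inside $U(X)$. This has probability at most $r\big(\eta^{k-1}N/(N-k)\big)^k\le2\eta$.

In some outcome only $o(r)$ sets are discarded. The remaining sets are cliques, and every two are joined by an edge. They form the required minor.

### Part (b)

We use the following special case of the extractor theorem of Guruswami, Umans and Vadhan [8, Theorem 1.5].

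> There is an absolute constant $C_0\ge1$ such that, whenever $2m\le n'\le n$ and $\sigma=\lceil C_0\log n\rceil$, there is a polynomial-time computable map $E:\mathbb F_2^{n'}\times\mathbb F_2^\sigma\to\mathbb F_2^m$ with the following property. If $x$ is uniform on any set of at least $2^{2m}$ strings, and $s$ is independent and uniform, then $E(x,s)$ is within $1/10$ of uniform.

Take $m=\ell+2\sigma$ and $n'=n-m$. On $V=\mathbb F_2^{n-m}\times\mathbb F_2^m$, define
$$g_s(x,u)=E(x,s)+u,\qquad F=\{(v,v'):g_s(v)=g_{s'}(v')\text{ for some }s,s'\}.$$
Let the edges of $G$ be the pairs outside $F$. There are $n^{O(1)}$ seeds, so $G$ is explicit.

Every fibre of every $g_s$ has size $2^{-m}N$. So each vertex is $F$-related to at most $2^{2\sigma-m}N=\eta N$ vertices, including itself. This gives the required minimum degree.

We verify the hypothesis of Lemma 6 with $L=10\cdot2^{3m}$ and $M=2^{m+1}$. Let $|A|,|B|\ge L$, and split $A$ according to the coordinate $u$. Classes of size less than $2^{2m}$ cover at most a tenth of $A$. Hence, for uniform $v\in A$ and uniform $s$, the value $g_s(v)$ is within $1/5$ of uniform.

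It follows that at most $2/5$ of the values $z\in\mathbb F_2^m$ have probability below $2^{-m-1}$. The same holds for $B$. So some $z$ has probability at least $2^{-m-1}$ for both sets. Let $A'$ and $B'$ consist of the vertices $v$ in $A$ and $B$, respectively, with $g_s(v)=z$ for some $s$. These sets have relative size at least $1/M$, and $A'\times B'\subseteq F$.

Take $k=\lfloor\sqrt{(n-4m)/(m+1)}\rfloor$, so that $LM^{k^2}\le10\cdot2^{-m}N$. Since $2\log n\le m=o(n)$, Lemmas 5 and 6 give
$$\psi(G)\le N\sqrt{\frac{m+1}{n-4m}}+20\cdot2^{-m}N+1=(1+o(1))N\sqrt{m/n}.$$
As $m=\ell+O(\log n)$, this proves (b). ∎

## 6. Proof of Theorem 4

The upper bound follows from $2e(Q_d)=d2^d$. It remains to construct a proper complete colouring with $(1-o(1))\sqrt{d2^d}$ colours.

### Step 1: labelling the cube

Let $p(a)$ be the largest number of labels in a labelling of $Q_a$ such that every vertex has a neighbour with each label. The next lemma is a version of the covering-code construction of Kabatyanskii and Panchenko [11]; see also [6, 13]. We include a proof.

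**Lemma 9.** $p(a)=(1-o(1))a$.

*Proof.* Clearly $p(a)\le a$, and $p$ is nondecreasing. Also $p(2a)\ge2p(a)$: from a labelling $\phi$ of $Q_a$, label $(x,y)$ by $\phi(x+y)$ together with the parity of $x$.

Fix $\varepsilon>0$. By the prime number theorem, there are $j$ and an odd prime $q\le2^j$ with $2^j/(q-1)\le1+\varepsilon$. Index the coordinates of $Q_{2^j}$ by $\mathbb F_2^j$. Every vertex has a neighbour with each value of the Hamming syndrome $\sum_i x_i\,i$ (see [9]). Composing with a surjection onto $\mathbb F_q$ gives a labelling $\theta$ with the same property.

For $m\ge1$, let $v_1,\dots,v_r$ represent the $r=(q^m-1)/(q-1)$ one-dimensional subspaces of $\mathbb F_q^m$. Label $(x^{(1)},\dots,x^{(r)})\in Q_{2^jr}$ by $\sum_i\theta(x^{(i)})v_i$. One bit flip in block $i$ can change this label by any multiple of $v_i$. Thus $p(2^jr)\ge q^m$.

Doubling now gives $p(\lfloor(1+\varepsilon)t\rfloor)\ge t$ for all $t=2^iq^m$ with $i\ge0$ and $m\ge1$. Since $\log q$ is irrational, the ratio of consecutive numbers of this form tends to 1. Hence $\liminf p(a)/a\ge1/(1+\varepsilon)$. ∎

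### Step 2: mapping $Q_{2a}$ onto a complete bipartite graph

Put $u=\lfloor\sqrt{p(a)}\rfloor$. By merging labels, obtain a labelling $\phi:Q_a\to\mathbb Z_u^2$ in which every vertex has a neighbour with each label.

The vertices with a given parity and label dominate all $2^{a-1}$ vertices of the other parity. So there are at least $I=\lceil2^{a-1}/a\rceil$ of them. We can therefore choose an *index* map $\iota:Q_a\to[I]$ so that every combination of parity, index and label occurs.

Let $\Gamma=\mathbb Z_2\times[I]\times\mathbb Z_u^3$. By Lemma 9, $|\Gamma|=(1+o(1))2^a\sqrt a$. For $(x,y)\in Q_a\times Q_a$ with $\phi(x)=(\mu_1,\mu_2)$ and $\phi(y)=(\lambda_1,\lambda_2)$, define
$$\kappa(x,y)=\begin{cases}(\operatorname{par}x,\ \iota(x),\ \mu_1,\ \lambda_1,\ \mu_2+\lambda_2)&\text{if }(x,y)\text{ is even},\\ (\operatorname{par}x,\ \iota(y),\ \mu_2,\ \lambda_2,\ \mu_1+\lambda_1)&\text{if }(x,y)\text{ is odd},\end{cases}$$
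where $\operatorname{par}$ denotes parity.

**Claim.** *For all $\gamma,\gamma'\in\Gamma$, some edge of $Q_{2a}$ has $\kappa=\gamma$ at its even end and $\kappa=\gamma'$ at its odd end.*

*Proof.* Write $\gamma=(e,i,\alpha,\beta,\sigma)$ and $\gamma'=(e',i',\alpha',\beta',\sigma')$.

If $e\ne e'$, choose:

- $x$ with parity $e$, index $i$ and label $(\alpha,\sigma-\beta')$;
- $y$ with parity $e$, index $i'$ and label $(\beta,\beta')$;
- a neighbour $x'$ of $x$ with label $(\sigma'-\beta,\alpha')$.

The edge from $(x,y)$ to $(x',y)$ is as required.

If $e=e'$, choose:

- $x$ with parity $e$, index $i$ and label $(\alpha,\alpha')$;
- $y'$ with parity $e+1$, index $i'$ and label $(\sigma'-\alpha,\beta')$;
- a neighbour $y$ of $y'$ with label $(\beta,\sigma-\alpha')$.

The edge from $(x,y)$ to $(x,y')$ is as required. ∎

### Step 3: assembling the colouring

Write $d=2a+c$ with $c=\sqrt d+O(1)$. View $Q_d$ as $2^c$ copies of $Q_{2a}$, indexed by $w\in Q_c$. Fix a permutation $\tau$ of $\Gamma$ with no fixed point. Set $\kappa_w=\kappa$ for even $w$, and $\kappa_w=\tau\circ\kappa$ for odd $w$. Each $\kappa_w$ satisfies the Claim. Give the elements of $\Gamma$ distinct binary names of length $d$.

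Let $g=\lfloor2^{(c+1)/2}\rfloor-d$, so that $\binom g2+gd\le2^c$. We use the colour set $[g]\times\Gamma$ and assign a separate copy $w$ to each of the following tasks.

- For each pair $i<j$ in $[g]$, colour $(v,w)$ by $(i,\kappa_w(v))$ if $v$ is even, and by $(j,\kappa_w(v))$ if $v$ is odd.
- For each $i\in[g]$ and $t\in[d]$, colour $(v,w)$ by $(i,\kappa_w(v))$ if bit $t$ of the name of $\kappa_w(v)$ equals $\operatorname{par}v$. Leave the other vertices of this copy uncoloured.

This partial colouring is complete. Colours with different first coordinates meet in a copy of the first kind. Distinct colours with the same first coordinate meet in a copy of the second kind, for a bit $t$ at which their names differ.

It is also proper. Within a copy, adjacent coloured vertices differ in the first coordinate or in bit $t$. An edge between copies joins $(v,w)$ to $(v,w')$, where $w$ and $w'$ have opposite parity, and then $\kappa_w(v)\ne\kappa_{w'}(v)$.

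Colour the remaining vertices one at a time. Use an existing colour that is absent from the neighbourhood if there is one, and a new colour otherwise. The colouring stays proper and complete. Therefore
$$\chi_a(Q_d)\ge g|\Gamma|=(1+o(1))\,2^{(c+1)/2}\,2^a\sqrt a=(1+o(1))\sqrt{d2^d}.\qquad∎$$
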